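\documentclass[twocolumn,amsmath,amssymb,nofootinbib,prl]{revtex4}

\newcommand{\E}{{\cal E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title{Local moves on superbraids and a $K_2$ charge of qubit world lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superbraid is a circuit of Temperley-Lieb gates drawn as a weave of qubit world lines. We determine when two superbraids on $Q$ strands can be turned into each other by moves that involve at most $k$ strands. For $15\le k\le Q$ this happens exactly when they implement the same operator and their difference has zero charge, a new invariant with values in Milnor's group $K_2$. Bosonic superbraids carry $\lfloor Q/2\rfloor-\lfloor k/2\rfloor$ independent charges, and fermionic superbraids carry none. Hence no moves of bounded width generate all identities among bosonic superbraids, even unitary ones such as exchange-only quantum circuits. Adding one family of commutation rules at each even width gives a complete set. When all parameters are algebraic numbers the charges vanish, and moves on fifteen strands suffice at every width.
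\end{abstract}

\maketitle

In topological quantum computing a circuit is a braid of quasiparticle world lines \cite{Nayak}. Braids have a complete local calculus. By Artin's theorem \cite{Artin}, any two diagrams of one braid are connected by exchanges of distant crossings and by moves on at most three adjacent strands. Yepez \cite{Yepez} carried this picture over to ordinary qubits by replacing each crossing with a gate that has a continuous parameter. He called the result a {\bf superbraid} and its closure a superlink, and he proposed to compare quantum circuits by topological means. His relations for the superbraid group contain sums of words. They are therefore identities among operators rather than moves from one circuit to another, and they leave open which moves connect equivalent circuits.

This paper asks whether superbraids have an analog of Artin's theorem. If two superbraids implement the same operator, can one be rewritten into the other a few strands at a time? To make the question independent of any list of rules, we allow every true identity on $k$ adjacent strands as a move.

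We compute the group that these moves define for all $k\ge15$. It is a central extension of the group of operators, and its kernel is a product of copies of $K_2$. The operator and a charge in this kernel together form a complete invariant. For bosons, with complex parameters, the kernel grows with the number of strands, so there is no Artin theorem. For fermions, and for bosons with algebraic parameters, the kernel is trivial, so there is one.

Complete equational theories for universal circuits were found by Cl\'ement {\it et al.}\ \cite{CHMPV}. Cl\'ement, Delorme and Perdrix \cite{CDP} proved that such a theory needs rules of unbounded width, their extra rule being that a multiply controlled $2\pi$ rotation is trivial. That theorem concerns universal gate sets and does not apply here. Its obstruction is also of a different kind, since it is already present for algebraic matrix entries. Free-fermion circuits with general two-mode gates obey local relations of Yang-Baxter type \cite{MorralYepes}, so our fermionic result is the expected one. The closest precedent for the bosonic result concerns generators instead of relations. Marvian \cite{Marvian} showed that local symmetric gates do not generate all symmetric unitaries, and Marvian, Liu and Hulse \cite{MLH} found exactly $\lfloor Q/2\rfloor-\lfloor k/2\rfloor$ missing phases for SU(2). Those phases are determinants, which belong to $K_1$. We find the same count for relations, in $K_2$. Our completeness proof builds on the idea of Krsti\'c and McCool \cite{KM} that Steinberg relations for long words follow from those for short words, and it uses a theorem of Voronetsky \cite{Voronetsky}. We begin by recalling the gates and the facts about $K_2$ that are needed.

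Fix an algebraically closed field $F\subset\mathbb C$ and a number $q\in F^\times$ that is either $\pm1$ or not a root of unity. Put $d=q+q^{-1}$. The parameter $A$ of Ref.~\cite{Yepez} is given by $q=-A^2$, and its hermitian generators have real $q$, so all of them are covered. In terms of ladder operators, the generator on strands $\alpha,\alpha+1$ is
\begin{equation}
\begin{split}
\E_\alpha={}&d^{-1}\big[q\,n_\alpha+q^{-1}n_{\alpha+1}+ie^{i\xi}a_\alpha^\dagger a_{\alpha+1}\\
&-ie^{-i\xi}a_{\alpha+1}^\dagger a_\alpha\big]+(\Delta-1)\,n_\alpha n_{\alpha+1},
\end{split}
\end{equation}
with $\Delta=0$ for bosons and $\Delta=1$ for fermions. It is idempotent. Dropping a scalar prefactor, the superbraid operator is the gate
\begin{equation}
g_\alpha(t)=e^{z\E_\alpha}=1+(t-1)\E_\alpha,\qquad t=e^z\in F^\times .
\end{equation}
A superbraid is a word in these gates. For real $q$ and $\xi$, a gate is unitary when $|t|=1$. At $q=1$ and $\Delta=0$ these are the Heisenberg exchange gates, up to a diagonal change of basis.

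The bosonic generators obey the Temperley-Lieb relations
\begin{subequations}\label{TL}
\begin{gather}
\E_\alpha^2=\E_\alpha,\qquad \E_\alpha\E_{\alpha\pm1}\E_\alpha=d^{-2}\E_\alpha,\\
\E_\alpha\E_\beta=\E_\beta\E_\alpha\quad\text{for }|\alpha-\beta|\ge2 .
\end{gather}
\end{subequations}
The fermionic generators are quadratic in the ladder operators, so a product of gates is the second quantization of its one-particle matrix. In that case we replace $\E_\alpha$ by its one-particle matrix. It obeys (\ref{TL}) and also $\E_\alpha\E_\beta=0$ for $|\alpha-\beta|\ge2$.

Let $T_n$ be the unital $F$-algebra with these relations on $n$ strands. Its structure is standard \cite{GHJ,Jimbo}:
\begin{subequations}\label{sectors}
\begin{gather}
T_n=\bigoplus_{j=0}^{m(n)}\End V_j^n,\quad \dim V^n_j=\binom nj-\binom n{j-1},\\
V_j^n\big|_{T_{n-1}}=V_j^{n-1}\oplus V_{j-1}^{n-1}.\label{branch}
\end{gather}
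\end{subequations}
Here $m(n)=\lfloor n/2\rfloor$ for bosons and $m(n)=1$ for fermions, and summands with labels out of range are omitted. Every {\bf sector} $V_j^n$ occurs in the qubit space (in the one-particle space, for fermions). Two superbraids thus implement the same operator exactly when they agree in $T_Q$. The sector $V_0^n$ is trivial, and $\E_1$ has rank one on $V_1^n$. For $n\ge5$ each nontrivial sector has dimension at least $n-1$. The generators span an ideal $J_n$, the sum of the blocks with $j\ge1$, and $T_n=F\oplus J_n$.

The classical crossing is $\sigma_\alpha=g_\alpha(-q^{-2})$. It satisfies the braid relation. Since $\E_\alpha$ is an affine function of $\sigma_\alpha$, we have more generally
\begin{equation}\label{slide}
\sigma_\alpha\sigma_{\alpha+1}\,g_\alpha(t)=g_{\alpha+1}(t)\,\sigma_\alpha\sigma_{\alpha+1}.
\end{equation}
We write ${}^ux=uxu^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$.

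The abelian group $K_2(F)$ is generated by symbols $\{s,t\}$ with $s,t\in F^\times$. They are bimultiplicative and satisfy $\{s,1-s\}=0$. By theorems of Steinberg and Matsumoto \cite{Steinberg,Matsumoto,Milnor}, $K_2(F)$ is the kernel of the universal central extension of ${\rm SL}_r(F)$ for every $r\ge3$. In that extension, lifts of two diagonal matrices have the commutator
\begin{equation}\label{symbol}
\big[\diag(s_a),\diag(t_a)\big]=\sum_a\{s_a,t_a\}.
\end{equation}
We shall often use {\bf uniqueness of lifts}: two homomorphisms from a perfect group into a central extension are equal if they agree in the quotient.

A {\bf $k$-move} either exchanges two consecutive gates on disjoint pairs of strands, or replaces a subword by another with the same operator, all gates of both lying within $k$ adjacent strands. Superbraids on $Q$ strands modulo $k$-moves form a group $\Gamma$. Let $G_n\subset T_n^\times$ be the group generated by the gates on $n$ strands, and let $\pi:\Gamma\to G_Q$ send a word to its operator. Our main result is the following {\bf equivalence theorem}.

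(A) {\it For $5\le k\le Q$ there is a central extension
\begin{equation}\label{main}
1\to K_2(F)^{\,m(Q)-m(k)}\to\widehat G\to G_Q\to1
\end{equation}
and a surjective homomorphism $\Gamma\to\widehat G$ that covers $\pi$.}

(B) {\it For $15\le k\le Q$ this homomorphism is an isomorphism.}

The {\bf charge} of a word whose operator is $1$ is its image in the kernel of (\ref{main}). For $k\ge15$, then, $w$ and $w'$ are connected by $k$-moves if and only if they have the same operator and $w^{-1}w'$ has zero charge.

To prove the theorem we first identify the group of operators. Let $S_n=\prod_{j}{\rm SL}(V_j^n)\subset T_n^\times$. Then
\begin{equation}\label{gategroup}
G_n=S_n\rtimes g_1(F^\times).
\end{equation}
This is essentially known \cite{Kempe,MLH,AAEL,Kuperberg}. We give the usual induction in a form that covers all our $q$.

We claim that the Lie algebra $\mathfrak g_n$ generated by the $\E_\alpha$ contains $\bigoplus_j\mathfrak{sl}(V_j^n)$. There is nothing to prove for $n=2$. Consider the image of $\mathfrak g_n$ on one nontrivial sector. If (\ref{branch}) has one summand, the image contains $\mathfrak{sl}(V_j^n)$ by induction. Otherwise, split $\End V_j^n$ into $2\times2$ blocks. The two off-diagonal blocks are irreducible $\mathfrak g_{n-1}$-modules, inequivalent to each other and to all constituents of the diagonal blocks. For $j=1$ this holds because $\mathfrak g_{n-1}$ acts as $\mathfrak{gl}(V_1^{n-1})\oplus0$. For $j\ge2$ it holds because two simple ideals act on each off-diagonal block, and $V_{j-1}^{n-1}$, of dimension at least three, is not self-dual. Since $V_j^n$ is irreducible, the image contains both off-diagonal blocks, and these generate $\mathfrak{sl}(V_j^n)$.

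So the derived algebra of $\mathfrak g_n$ projects onto each simple factor. The projections have distinct kernels. Indeed, for $n=4$ the dimensions differ, and for $n\ge5$ they are nonzero on different sets of simple ideals of $\mathfrak g_{n-1}$, by (\ref{branch}). Goursat's lemma proves the claim.

The connected groups $g_\alpha(F^\times)$ generate a closed connected algebraic group \cite{Borel}, which therefore contains $S_n$. Every $g_\alpha(t)$ is conjugate to $g_1(t)$ by (\ref{slide}), and $g_1(t)$ has determinant $t$ on $V_1^n$. This gives (\ref{gategroup}).

Next we use classical braids to gather scattered strands. For $P\subset\{1,\dots,Q\}$, let $\beta_P$ be the positive permutation braid that carries $1,\dots,|P|$ in order to $P$, and the other strands in order to the complement. If $P\subset P'$, then
\begin{equation}\label{coset}
\beta_{P'}\,\beta'=\beta_P\,\beta''.
\end{equation}
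Here $\beta'$ is the braid of the same kind on the first $|P'|$ strands that records the position of $P$ in $P'$, and $\beta''$ involves only strands beyond $|P|$. Both sides are the positive permutation braid that carries three consecutive blocks, each in order, to $P$, to $P'\setminus P$ and to the rest.

Let $\Gamma_n\subset\Gamma$ be generated by the gates on the first $n$ strands. Define $T_P,J_P,S_P,G_P,\Gamma_P$ by conjugating $T_n,J_n,S_n,G_n,\Gamma_n$ with $\beta_P$, where $n=|P|$. The braid relations hold in $\Gamma$, so by (\ref{coset}) all these objects increase with $P$. By (\ref{slide}), $\beta_{\{\alpha,\alpha+1\}}$ conjugates $g_1(t)$ to $g_\alpha(t)$. By the definition of the moves,
\begin{equation}\label{local}
\pi:\Gamma_P\to G_P\ \text{ is bijective for }|P|\le k .
\end{equation}

We can now construct the charge and prove (A). Let $\widehat S_n$ be the universal central extension of $S_n$, with kernel $K_2(F)^{m(n)}$ for $n\ge5$. The inclusion $S_k\subset S_Q$ lifts to $\widehat S_k\to\widehat S_Q$. By (\ref{symbol}), the induced map of kernels is
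\begin{equation}\label{mult}
(y_l)_{l=1}^{m(k)}\longmapsto\Big(\sum_l c_{jl}\,y_l\Big)_{j=1}^{m(Q)},
\end{equation}
where $c_{jl}$ is the multiplicity of $V_l^k$ in $V_j^Q$. By (\ref{branch}), $c_{jl}=0$ for $j<l$ and $c_{ll}=1$. If $N$ is the image of (\ref{mult}), it follows that
\begin{equation}
C=K_2(F)^{m(Q)}/N\cong K_2(F)^{m(Q)-m(k)}.
\end{equation}

Conjugation by $g_1(t)$ is an inner automorphism of $S_Q$, since $g_1(t)$ can be rescaled to determinant one in each sector. It therefore lifts to $\widehat S_Q$ and fixes the kernel. Define
\begin{equation}
\widehat G=(\widehat S_Q/N)\rtimes F^\times .
\end{equation}
This is a central extension of $G_Q$ by $C$, so $G_Q$ acts on it by conjugation. The map $\widehat S_k\to\widehat S_Q/N$ factors through $S_k$, and it is $F^\times$-equivariant by uniqueness of lifts. We obtain a homomorphism $\lambda:G_k\to\widehat G$ that lifts the inclusion.

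Put $\hat g_1(t)=\lambda(g_1(t))$. On the group generated by the gates on strands $3,\dots,Q$, the map $u\mapsto[\hat g_1(t),u]\in C$ is a homomorphism. It kills each $g_3(s)$ because $\lambda$ is a homomorphism. The other gates of that group are conjugate to $g_3(s)$ within it. Hence the whole group fixes $\hat g_1(t)$.

Define $\hat g_\alpha(t)$ by conjugating $\hat g_1(t)$ with $\beta_{\{\alpha,\alpha+1\}}$. For $|P|\le k$, define a homomorphism on $G_P$ by $\lambda_P(u)={}^{\beta_P}\lambda(\beta_P^{-1}u\beta_P)$. If $\alpha,\alpha+1\in P$, then (\ref{coset}), applied to $\{\alpha,\alpha+1\}\subset P$, gives
\begin{equation}
\lambda_P(g_\alpha(t))={}^{\beta_P\beta'}\hat g_1(t)
={}^{\beta_{\{\alpha,\alpha+1\}}\beta''}\hat g_1(t)=\hat g_\alpha(t).
\end{equation}
Thus every identity among gates on any $k$ strands holds for the $\hat g_\alpha(t)$, including the exchange of distant gates. This defines $\Gamma\to\widehat G$. The image maps onto $G_Q$, so it contains the commutator subgroup of $\widehat G$, which contains $C$. This proves (A).

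For (B), let $k\ge15$. The plan is to find elementary matrices inside $\Gamma$ and to show that they obey the Steinberg relations. We reserve the first nine strands $W=\{1,\dots,9\}$ as a workspace. For $I\subset\{10,\dots,Q\}$, write $J[I]=J_{W\cup I}$, and likewise $T[I]$, $S[I]$, $\Gamma[I]$. Their elements are said to have {\bf level} $|I|$, and to be {\bf small} if $|I|\le2$.

By (\ref{local}), each $u\in S[I]$ of level at most six has a unique lift $\tilde u\in\Gamma[I]$. A lift is always understood together with its set $I$, and it is unchanged when $I$ is enlarged within this bound. Consequently, an equation among lifts can be checked on operators whenever their sets $I$ contain at most six strands in total.

We need two facts about the rings $J[I]$. Ring homomorphisms below need not be unital.

(i) {\it For nonempty $I$, the ring $J[I]$ is generated by the rings $J[\{a\}]$ with $a\in I$.}

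By (\ref{coset}) we may take $I=\{10,\dots,n\}$. We have $T[\{10\}]=T_{10}$ and $T[\{a+1\}]={}^{\sigma_a}T[\{a\}]$. Hence $T[\{a+1\}]$ contains
\begin{equation}
{}^{\sigma_a\cdots\sigma_{10}}\sigma_9=\delta^{-1}\sigma_a\delta,\qquad\delta=\sigma_{a-1}\cdots\sigma_9 .
\end{equation}
By induction the algebras $T[\{a\}]$ generate every crossing, and so all of $T_n$. Removing the scalar summands gives (i).

(ii) {\it Ring homomorphisms $\rho_I$ from the $J[I]$ with $|I|\le4$ into a fixed ring, compatible with inclusions, extend to $J_Q$.}

As a ring, $J_Q$ is presented by the elements $c\E_\alpha$ with $c\in F$. The relations are additivity in $c$, the rule $(c\E_\alpha)(c'\E_\beta)=(cc'\E_\alpha)\E_\beta$, and the scalar multiples of the defining relations of $T_Q$. Each involves at most two generators $\E_\alpha,\E_\beta$, and so has level at most four. Thus there is a homomorphism $\rho$ on $J_Q$ that takes the prescribed values on all $c\E_\alpha$. It agrees with $\rho_{\{10\}}$. Since $\sigma_a^{\pm1}\in1+F\E_a$, a computation in $J[\{a,a+1\}]$ carries the agreement from $J[\{a\}]$ to $J[\{a+1\}]$. Now (i) gives (ii).

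The nontrivial sectors of $T_9$ have dimensions $8,27,48,42$ (only $8$, for fermions). Choose orthogonal idempotents $e_1,e_2,e_3\in J_9$ of rank two in each of them, and put $e_0=1-e_1-e_2-e_3$. Let $p$ be any nonempty sum of distinct $e_\mu$. Every nontrivial sector of $T[I]$ contains a nontrivial sector of $T_9$, so $p$ has rank at least two there. In particular $J[I]=J[I]\,p\,J[I]$. Put
\begin{equation}
S[I](p)=\{u\in S[I]:u-1\in pJ[I]p\}.
\end{equation}
This is a product of groups ${\rm SL}_r(F)$ with $r\ge2$. The differences $u-1$ generate $pJ[I]p$ additively, because their integer span is a ring that contains all multiples of the off-diagonal matrix units. This leads to a third fact, which also holds with left and right interchanged.

(iii) {\it The ring $pJ[I]p$ is generated by its small subrings $pJ[I']p$. The group $J[I]p$ is additively generated by products $bu_1\cdots u_r$, with $b\in J[I']p$ and $u_s\in S[I_s](p)$, where $I',I_s\subset I$ have at most two elements.}

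For $I$ empty this is clear. Otherwise, by (i), it suffices to consider $b_1\cdots b_rp$ with factors of level one. Write each $b_s$ as a sum of terms $b_s'pb_s''$ in the same ring. The product becomes a sum of terms
\begin{equation}
(b_1'p)(pb_1''b_2'p)\cdots(pb_{r-1}''b_r'p)(pb_r''p),
\end{equation}
and every bracket is small. Multiplying by $p$ on the left gives the first assertion. Expanding the brackets after the first in differences $u-1$ gives the second.

Let $L(p)\subset\Gamma$ be generated by the lifts of the small groups $S[I](p)$. If $pp'=0$, then $L(p)$ and $L(p')$ commute, by a check at level four. For $a\in pJ[I]p'$ with $pp'=0$ and $|I|\le6$, let $x(a)$ be the lift of $1+a$. For $\mu\ne\nu$, define the {\bf root group} $X_{\mu\nu}$ to be generated by the elements
\begin{equation}\label{root}
{}^\ell x(a),\qquad\ell\in L(e_\nu),\quad a\in e_\mu J[I]e_\nu\ \text{small}.
\end{equation}
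Its operators lie in $1+e_\mu J_Qe_\nu$. We establish the properties of the root groups in three steps.

First, {\it one may replace $L(e_\nu)$ by $L(e_\mu)$ in} (\ref{root}). For $u\in S[I](e_\nu)$, conjugation by $u^{-1}$ sends $1+a$ to $1+au$. So by (iii), $X_{\mu\nu}$ contains $x(a)$ for every $a\in e_\mu J[I]e_\nu$ of level at most six. A generator of $L(e_\mu)$ commutes with $L(e_\nu)$ and sends a small $x(a)$ to one of level at most four. Hence $L(e_\mu)$ normalizes $X_{\mu\nu}$. Symmetrically, $L(e_\nu)$ normalizes the group defined using $L(e_\mu)$. Each of the two groups contains the small $x(a)$ and is normalized by both $L(e_\mu)$ and $L(e_\nu)$, so they coincide.

Second, {\it $X_{\mu\nu}$ and $X_{\kappa\eta}$ commute when $\nu\ne\kappa$ and $\mu\ne\eta$.} If $\mu\ne\kappa$, use generators ${}^\ell x(a)$ and ${}^{\ell'}x(b)$ with $\ell\in L(e_\mu)$ and $\ell'\in L(e_\kappa)$. Then $\ell$ commutes with $\ell'$ and $x(b)$, and $\ell'$ commutes with $x(a)$. Therefore
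\begin{equation}
[{}^\ell x(a),{}^{\ell'}x(b)]={}^{\ell\ell'}[x(a),x(b)]=1,
\end{equation}
where the last equality is checked at level four. If $\nu\ne\eta$, argue in the same way with $L(e_\nu)$ and $L(e_\eta)$.

It remains to show that $X_{\mu\nu}$ is abelian. Choose a third index $\kappa$. Since $J[I]=J[I]e_\kappa J[I]$, each small $x(a)\in X_{\mu\nu}$ is a product of commutators of elements of $X_{\mu\kappa}$ and $X_{\kappa\nu}$. By the cases already treated it is central in $X_{\mu\nu}$. So are its conjugates under $L(e_\nu)$, and these generate $X_{\mu\nu}$.

Third, {\it $\pi$ maps $X_{\mu\nu}$ bijectively onto $1+e_\mu J_Qe_\nu$.} Suppose that $\nu\ne0$ and put $f=1-e_\nu$. Let $M$ be the column group generated by all $X_{\mu\nu}$ with $\mu\ne\nu$. It is abelian by the second step. It is generated by the elements ${}^\ell x(a)$ with $\ell\in L(e_\nu)$ and $a\in fJ[I']e_\nu$ small, and it contains all such $x(a)$ of level at most six.

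For $u\in S[I](f)$ with $|I|\le4$, a check at level six shows that $\tilde u$ commutes with $L(e_\nu)$ and conjugates ${}^\ell x(a)$ to ${}^\ell x(ua)$. Thus $\tilde u$ acts on $M$, and in particular $L(f)$ normalizes $M$. Taking integer combinations of the endomorphisms $\tilde u-1$ of $M$, we obtain for each $r\in fJ[I]f$ an endomorphism with
\begin{equation}\label{action}
r\cdot{}^\ell x(a)={}^\ell x(ra).
\end{equation}
The formula shows that it depends only on $r$. So the rings $fJ[I]f$ with $|I|\le4$ act on $M$, compatibly with inclusions.

To combine these actions, choose $y\in fJ_9e_\nu$ and $y'\in e_\nu J_9f$ with $y'y=e_\nu$. This is possible because $e_\nu\in J_9$, and its rank in each sector is at most that of $f$. Since $f+y'y=1$, the map
\begin{equation}
\theta(r)=\begin{pmatrix}frf&fry'\\ yrf&yry'\end{pmatrix}
\end{equation}
is a ring homomorphism from $J[I]$ to the $2\times2$ matrices over $fJ[I]f$. It makes $J[I]$ act on $M\oplus M$ for $|I|\le4$. By (ii), these actions extend to $J_Q$. For $r\in fJ[I]f$ we have $\theta(r)=\diag(r,0)$, and by (iii) the small elements of this form generate $fJ_Qf$. Hence $fJ_Qf$ acts on $M$, extending (\ref{action}).

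Now define
\begin{equation}
\phi:fJ_Qe_\nu\to M,\qquad\phi(a)=(ay')\cdot x(y).
\end{equation}
Its image is a submodule, so it is normalized by $L(f)$, which contains $L(e_\mu)$ for $\mu\ne\nu$. It contains every small $x(a)$, by (\ref{action}). By the first step, $\phi$ is onto. The map $\pi-1:M\to fJ_Qe_\nu$ commutes with the action of the small elements, and hence with all of $fJ_Qf$. So it sends $\phi(a)$ to $ay'y=a$. Therefore $\pi$ maps $M$ bijectively onto $1+fJ_Qe_\nu$, which proves the third step for $\nu\ne0$. If $\nu=0$, then $\mu\ne0$, and the mirror argument applies to the row group generated by the $X_{\mu\eta}$.

Write $x_{\mu\nu}(a)$ for the element of $X_{\mu\nu}$ with operator $1+a$. These elements obey the Steinberg relations
\begin{subequations}\label{St}
\begin{align}
x_{\mu\nu}(a)\,x_{\mu\nu}(b)&=x_{\mu\nu}(a+b),\\
[x_{\mu\nu}(a),x_{\kappa\eta}(b)]&=1\qquad(\nu\ne\kappa,\ \mu\ne\eta),\\
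[x_{\mu\nu}(a),x_{\nu\eta}(b)]&=x_{\mu\eta}(ab)\qquad(\mu\ne\eta).
\end{align}
\end{subequations}
The first two have been proved. For the last, suppose that $\eta\ne0$. Then $X_{\mu\nu}\subset L(1-e_\eta)$ normalizes the column group of $\eta$. The commutator lies in that group and is thus determined by its operator. If $\eta=0$, use the row group of $\mu$.

Voronetsky's theorem \cite{Voronetsky} includes the following statement. Let a finite-dimensional unital algebra $R$ have a complete family of at least four orthogonal idempotents, each of which generates $R$ as an ideal. Then the group presented by (\ref{St}) maps to $R^\times$ with central kernel. We apply this to $J_Q$, with its own unit, and to the components of the $e_\mu$ in $J_Q$. It follows that the subgroup $\Sigma\subset\Gamma$ generated by the root groups is a central extension of $S_Q$.

Block elementary matrices generate each $S[I]$, so $\Sigma$ is also generated by the lifts of the small groups $S[I]$. Hence $\Sigma$ is perfect and is normalized by $g_1(F^\times)$. Each gate lies in a small $\Gamma[I]$, so (\ref{gategroup}) and (\ref{local}) give $\Gamma=\Sigma\,g_1(F^\times)$ and $\ker\pi\subset\Sigma$.

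By universality there is a surjection $\widehat S_Q\to\Sigma$. The copy of $S_k$ in $\Gamma_k$ is perfect, so it lies in $\Sigma$. By uniqueness of lifts, the composite $\widehat S_k\to\widehat S_Q\to\Sigma$ factors through that copy, and so it kills the kernel of $\widehat S_k\to S_k$. We therefore have maps
\begin{equation}
\widehat S_Q/N\twoheadrightarrow\Sigma\to\widehat G .
\end{equation}
Their composite is the natural inclusion, again by uniqueness of lifts. Hence $\Gamma\to\widehat G$ is injective on $\Sigma$, which contains $\ker\pi$. This proves (B).

As an example of a nonzero charge, take bosons, $F=\mathbb C$ and an even $n$ with $5\le k<n\le Q$. By (\ref{gategroup}) there are words $U_n(s)$ and $U'_n(t)$ on $n$ strands that act on the last sector $V^n_{n/2}$ as
\begin{equation}
\diag(s,s^{-1},1,1,\dots),\qquad\diag(t,1,t^{-1},1,\dots),
\end{equation}
and trivially on the other sectors. At $q=1$ these are phase gates on the states of total spin zero. The {\bf commutation rule}
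\begin{equation}\label{rule}
U_n(s)\,U'_n(t)=U'_n(t)\,U_n(s)
\end{equation}
is true for the operators. By (\ref{symbol}), the commutator has as its charge the vector whose $j$th entry is $\{s,t\}$ times the multiplicity of $V^n_{n/2}$ in $V^Q_j$. The entries with $j<n/2$ vanish, and the entry with $j=n/2$ is $\{s,t\}$. Since $m(k)<n/2$ and (\ref{mult}) is unitriangular, this vector lies in $N$ only if $\{s,t\}=0$.

Take $s=(3+4i)/5$ and the transcendental number $t=e^{i}$. The tame symbol of the field $\mathbb Q(i)(t)$ at $t=0$ sends $\{s,t\}$ to $s^{\pm1}$, which has infinite order. A field extension kills only torsion in $K_2$ \cite{Weibel}, so $\{s,t\}\ne0$ in $K_2(\mathbb C)$. Thus (\ref{rule}) cannot be derived by moves on fewer than $n$ strands, however many idle strands are added.

For real $q$ and $\xi$, both words can be built from unitary gates. Indeed, the $i\E_\alpha$ generate a real form of $\mathfrak g_n$ that consists of antihermitian operators. So the unitary gates generate every element of $\prod_j{\rm SU}(V_j^n)$, and we choose an orthonormal basis of the last sector.

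The rules (\ref{rule}) are all that is missing. For $k=15$, the columns of (\ref{mult}) and the multiplicity vectors for $n=16,18,\dots$ form a square unitriangular matrix. Hence {\it the $15$-moves and the rules {\rm(\ref{rule})} for even $n$ with $16\le n\le Q$ generate all identities on $Q$ strands, and no value of $n$ can be omitted.}

The failure of local moves also has an elementary proof, which allows many more moves. Let $Q=n\ge6$ be even, and let $\str U={\rm tr}[(-1)^{\sum_\alpha n_\alpha}U]$ on the qubit space. Let $\partial,\partial'$ be derivations of the field $\mathbb C$, applied to matrices entrywise. For invertible parity-preserving operators put
\begin{equation}
\omega(U,V)=\str\big(U^{-1}\,\partial U\;\partial'V\,V^{-1}\big),
\end{equation}
an expression of Polyakov-Wiegmann form \cite{PW}. The Leibniz rule and the cyclicity of $\str$ on such operators give
\begin{equation}
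\omega(U,V)+\omega(UV,Z)=\omega(V,Z)+\omega(U,VZ).
\end{equation}
For a word $w=h_1\cdots h_r$ of parity-preserving gates, define $\Omega(w)=\sum_a\omega(h_1\cdots h_{a-1},h_a)$. Then $\Omega(ww')=\Omega(w)+\Omega(w')+\omega(w,w')$, where $\omega$ is evaluated on the operators. If all gates of a word leave one common qubit idle, its $\Omega$ vanishes, because the supertrace over that qubit is zero. So $\Omega$ is unchanged by every identity among such gates.

Choose the basis of $V^n_{n/2}$ to be algebraic over $\mathbb Q(q,e^{i\xi})$, and choose $s,t$ of modulus one that are algebraically independent over this field. There are derivations that vanish on the field and satisfy $\partial s=s$, $\partial't=t$ and $\partial t=\partial's=0$. The sector $V^n_{n/2}$ occurs once in the qubit space, with $n/2$ particles. Hence
\begin{equation}
\Omega(U_nU_n')-\Omega(U_n'U_n)=(-1)^{n/2}\ne0 .
\end{equation}
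So (\ref{rule}) does not follow even from all identities among arbitrary parity-preserving gates on any $n-1$ of the $n$ qubits.

Two cases of (\ref{main}) have trivial kernel. For fermions, $m(Q)=m(k)=1$. For bosons with algebraic $q$ and algebraic gate parameters, we may take $F=\overline{\mathbb Q}$. Its $K_2$ vanishes, since it is uniquely divisible by a theorem of Bass and Tate and torsion by a theorem of Garland \cite{Weibel}. In both cases
\begin{equation}
\Gamma\cong G_Q\qquad\text{for }k=15\text{ and every }Q\ge15,
\end{equation}
which is an Artin theorem for superbraids. Every element of $G_{15}$ is a product of a bounded number of gates \cite{Borel}, so identities of bounded length suffice, and these form finitely many algebraic families of moves. We do not claim that fifteen is optimal. The derivations supplied by (B) may pass through nonunitary gates, and whether these can be avoided between unitary superbraids remains open.

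In the classical limit $t=-q^{-2}$, a superbraid is a braid diagram. Artin's moves are $3$-moves, so two diagrams of the same braid always have zero relative charge. Once the crossings are allowed to vary, the charge records information that is absent from the operator, and hence from any superlink invariant computed from the operator, such as a Markov trace.

\end{document}
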